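\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sfu}{\mathsf{u}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfc}{\mathsf{c}}

\title{\bf Universality of Hadamard States\\ at Spacelike Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hadamard states share their short distance behavior at the regular points of a
spacetime. We prove that they also share their behavior at Kasner-like and
Mixmaster singularities. Near a Kasner-like singularity, with no symmetry
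assumed, {\it every} Hadamard state of a free scalar field converges after
rescaling to one explicit state fixed by the local Kasner exponents. This holds
under a sharp condition on the exponents and the curvature coupling, which
minimal and conformal coupling meet at the quiescent singularities of general
relativity. The same is true epoch by epoch in all oscillatory vacuum
Bianchi IX spacetimes. The convergence controls the renormalized stress tensor
and determines its terms of order $t^{-4}\ln t$ and $t^{-4}$, which are state
independent. In consequence, the semiclassical Einstein equations with a
minimally coupled field admit no kinetic energy dominated big bang.
\end{abstract}

\tableofcontents

\section{Introduction}

The Hadamard condition singles out the admissible states of a free quantum field
on a globally hyperbolic spacetime \cite{KW,Rad}. It fixes the ultraviolet
behavior at each point, but it leaves an infinite dimensional freedom and makes
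no reference to the singular boundary. In cosmology the freedom is usually
removed by a selection principle. Olbermann's States of Low Energy (SLE) minimize
a time averaged energy \cite{Olb}. Banerjee and Niedermaier showed that massless
SLE are infrared finite, proposed them as vacua for a kinetic energy dominated
era before inflation \cite{BN20}, and extended them to Bianchi I geometries
\cite{BN23}. These states depend on a window function supported away from the big
bang, and \cite{BN20} names the inclusion of the singularity as a main open
problem. Behind it lies an older question: what does a quantum field do at a
spacelike singularity, and does the answer depend on its state?

Since Zel'dovich and Starobinsky \cite{ZS} one expects the quantum stress tensor
near a Kasner singularity to grow like $t^{-4}$, and thus faster than the
classical sources. Exact expressions exist for special states on isotropic power
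law backgrounds \cite{BD}. A quantum version of asymptotic velocity domination
has been established for correlators in polarized Gowdy cosmologies \cite{NS}.
The closest result is due to Jiang and Jiang \cite{JJ}. For a massless, minimally
coupled field inside a Schwarzschild black hole they compute the leading stress
tensor numerically in the Unruh and Hartle-Hawking states, and they show that
passing to another Hadamard state changes only subleading terms. They also report
an independent calculation by Villatoro in the Kasner limit. All these works use
the symmetries of the background. Moreover, comparing two Hadamard states is a
classical problem, because their difference is a smooth bisolution. It does not
show that either state has a limit.

Here we prove that the limit exists and identify it. The statements apply to all
Hadamard states, pure or mixed, quasifree or not.
\begin{itemize}
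\item[(a)] At a Kasner-like singular point the rescaled $n$-point functions
converge to those of one state $\omega_p$, which depends only on the exponents
$p_1,p_2,p_3$ at that point and on the curvature coupling. Neither symmetry, nor
field equations, nor a rate of approach are assumed for the metric. This covers
the Schwarzschild singularity and the inhomogeneous quiescent big bangs of
\cite{FL,FG} (Theorem \ref{thK}a).
\item[(b)] The state $\omega_p$ is the only dilation invariant Hadamard state on
the tangent Kasner spacetime and is given by an explicit mode integral. The one
condition needed for (a) is sharp (Theorem \ref{thK}b,c).
\item[(c)] In every vacuum Bianchi IX spacetime other than Taub-NUT, the rescaled
state is asymptotically a function of the instantaneous expansion normalized
geometry. The infinitely many earlier bounces leave no imprint at leading order
(Theorem \ref{thM}).
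\item[(d)] The renormalized stress tensor has universal leading terms. For a
minimally coupled field at a kinetic energy dominated big bang,
\begin{equation}\label{intro}
\langle T^\mu{}_\mu\rangle=\frac{1-\sum_ip_i^2}{24\pi^2}\,\frac{\ln(1/t)}{t^4}\,
\big(1+o(1)\big)\,.
\end{equation}
At vacuum singularities the logarithm is absent (Theorem \ref{thT}).
\item[(e)] No choice of state or of renormalization constants makes such a big
bang a solution of the semiclassical Einstein equations (Corollary \ref{nogo}).
\end{itemize}

The proof treats the difference between the two-point function and the Hadamard
parametrix as a driven classical system. If the parametrix is cut off at the
current curvature radius, the driving term is local, state independent and
bounded in units of that radius. In the same units classical solutions decay.
Duhamel's formula then shows that only the recent past contributes.

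Several ingredients have precedents. Scaling limits at regular points go back to
\cite{FH}, and evolution equations for subtracted equal time data were used in
\cite{EG}. Classical decay is responsible for quantum universality at Cauchy
horizons \cite{HWZ}, and de Sitter space has a quantum no-hair theorem
\cite{Hol}. Lemma \ref{lemK} uses the red-shift commutation argument, as in
\cite{War}; see \cite{Vasy,AFF,RinW} for classical waves on related backgrounds.

Section \ref{sec2} defines the singularities and their blow-ups.
Section \ref{sec3} contains the classical estimates. Properties (a)--(c) are
proved in Section \ref{sec4}, and (d), (e) in Section \ref{sec5}.

\section{Hadamard states and blow-ups of singularities}\label{sec2}

We first fix a notion of convergence strong enough for renormalized
observables. Then we describe the two classes of singularities in a common
notation.

\subsection{Hadamard states and their convergence}

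Throughout, $(M,g)$ is a smooth, four dimensional, globally hyperbolic spacetime
of signature $(-,+,+,+)$. The real field $\phi$ obeys
\begin{equation}
P\phi=0\,,\qquad P=-\Box_g+m^2+\xi R\,,
\end{equation}
with constants $m\geq0$ and $\xi\in\R$. A state $\omega$ is identified with its
distributional $n$-point functions, and $W$ is its two-point function. On a
geodesically convex set the Hadamard parametrix of order $N$ at the length scale
$\ell$ is
\begin{equation}
H_N^\ell=\frac1{8\pi^2}\Big\{\frac{u}{\sigma_+}+V_N\ln\frac{\sigma_+}{\ell^2}\Big\}\,,
\qquad V_N=\sum_{n=0}^Nv_n\sigma^n\,.
\end{equation}
Here $\sigma$ is half the squared geodesic distance, $\sigma_+$ is its usual
$i\epsilon$ boundary value, and $u,v_n$ are the Hadamard coefficients \cite{DF}.
We use the following known facts.
\begin{itemize}
\item[(H1)] In a Hadamard state $W$ is smooth at causally unrelated pairs. For
all $N$, $W-H_N^\ell$ is $C^N$ on $O\times O$ whenever $O$ is geodesically convex
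and inherits its causal relation from $M$. Conversely, a state with the second
property near the diagonal is Hadamard \cite{KW,Rad}.
\item[(H2)] The coefficients $u,v_n$ are smooth and symmetric \cite{Mor}. They
solve transport equations along geodesics, which are such that $PH_N^\ell$ is a
smooth function plus $(8\pi^2)^{-1}(Pv_N)\sigma^N\ln\sigma_+$, in either variable.
\item[(H3)] In a Hadamard state the truncated $n$-point functions with $n\neq2$
are smooth \cite{San}.
\end{itemize}
Solutions of ordinary differential equations depend smoothly on parameters. Hence
the exponential map, $u$, $v_n$ and the smooth function in (H2) depend
continuously on $(g,m)$ in the $C^\infty$ topology. In the components of
$\exp_x^{-1}x'$ in an orthonormal frame, $1/\sigma_+$ and $\ln\sigma_+$ are fixed
distributions. This gives:
\begin{itemize}
\item[(H4)] If $(g,m)$ converges in $C^\infty$, then near the diagonal $H_N^\ell$
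converges as a distribution, it converges smoothly at spacelike pairs, and
$PH_N^\ell$ converges in $C^{N-1}$.
\end{itemize}

\begin{definition}\label{defconv}
Let $g_j\to g_*$ in $C^\infty_{\rm loc}$ and $m_j\to0$. States $\omega_j$ for
$(g_j,m_j)$ converge to a state $\omega_*$ for $(g_*,0)$ {\it in the Hadamard
sense} if all $n$-point functions converge as distributions and, for each $k$ and
all large $N$,
\[
W_j-H_N^1[g_j,m_j]\;\longrightarrow\;W_*-H_N^1[g_*,0]\quad\mbox{in }C^k
\]
on a $j$-independent neighborhood of each compact part of the diagonal.
\end{definition}

\subsection{Kasner points and Mixmaster singularities}

We place the singularity in the past. Reversing the time orientation transposes
$W$ and does not affect the stress tensor, so future singularities are included.
\medskip

{\bf Kasner points.} For $p=(p_1,p_2,p_3)$ with all $p_i<1$ put $q_i=1-p_i$ and
\begin{equation}
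g_p=-dt^2+\sum_it^{2p_i}(dx^i)^2\,,\qquad
D_\lambda(t,x)=(\lambda t,\lambda^{q_1}x^1,\lambda^{q_2}x^2,\lambda^{q_3}x^3)
\end{equation}
on $(0,\infty)\times\R^3$. Then $D_\lambda^*g_p=\lambda^2g_p$. The scalar
curvature is $R_p/t^2$, and we define
\begin{equation}\label{mu}
R_p=\sum_ip_i^2+\Big(\sum_ip_i\Big)^2-2\sum_ip_i\,,\qquad Q=\sum_iq_i\,,\qquad
\mu=Q-1+\xi R_p\,.
\end{equation}
The relevant condition will be $\mu>0$. For vacuum or scalar field sources
$\sum p_i=1$ and $\sum p_i^2\leq1$. Then $\mu=1-\xi(1-\sum p_i^2)$ is positive for
all $\xi<3/2$.

\begin{definition}
Let $t>0$ be a smooth function on $M$ with timelike gradient, and let $(t,x)$ be
a chart with range $(0,t_0)\times\mathcal{U}$, where $0\in\mathcal{U}\subset\R^3$.
The curve $x=0$ ends at a {\it Kasner point} with exponents $p$ if
$\lambda^{-2}D_\lambda^*g\to g_p$ in $C^\infty_{\rm loc}((0,\infty)\times\R^3)$ as
$\lambda\to0$.
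\end{definition}

\begin{proposition}\label{examples}
Suppose that on $(0,t_0)\times\mathcal{U}$
\begin{equation}
g=-\mathcal{N}^2dt^2+\sum_{i,j}b_{ij}\,t^{p_i(x)+p_j(x)}\,\vartheta^i\otimes\vartheta^j\,,
\end{equation}
with smooth functions $p_i<1$ and a coframe $\vartheta^i$ on $\mathcal{U}$,
$d\vartheta^i=-\frac12c^i_{jk}\vartheta^j\wedge\vartheta^k$. Assume that
$\mathcal{N}-1$ and $b_{ij}-\delta_{ij}$ tend to zero uniformly as $t\to0$,
together with all derivatives $(t\partial_t)^a\partial_x^\beta$. Assume also that
$c^i_{jk}$ vanishes near $x_0$ whenever $q_i\geq q_j+q_k$ at $x_0$. Then the curve
$x=x_0$ ends at a Kasner point with exponents $p(x_0)$.
\end{proposition}

\begin{proof}
Let $E_i$ be the dual frame. Assign the coordinates $x^i$ to the image of $x_0$
under the time one flow of $\sum x^iE_i$. Then $\vartheta^i(x^j\partial_j)=x^i$.
With $q_i=q_i(x_0)$, the coframe
$\vartheta^i_\lambda=\lambda^{-q_i}D_\lambda^*\vartheta^i$ has the same property.
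Its structure functions
$c^i_{\lambda,jk}=\lambda^{q_j+q_k-q_i}c^i_{jk}\circ D_\lambda$ tend to zero in
$C^\infty_{\rm loc}$. By the structure equations, the matrix
$A^i_j(r,x)=r\,\vartheta^i_{\lambda,j}(rx)$ solves
\[
\partial_rA^i_j=\delta^i_j-c^i_{\lambda,kl}(rx)\,x^kA^l_j\,,\qquad A^i_j(0,x)=0\,.
\]
Hence $\vartheta^i_\lambda\to dx^i$ in $C^\infty_{\rm loc}$. Since
$\lambda^{q_j}\ln\lambda\to0$, also
$(\lambda t)^{p_i\circ D_\lambda}\lambda^{-p_i(x_0)}\to t^{p_i(x_0)}$ in
$C^\infty_{\rm loc}$. Inserting both into $\lambda^{-2}D_\lambda^*g$ gives the claim.
\end{proof}

\noindent{\bf Remarks.}

(i) If $\sum p_i=1$ and $p_1\leq p_2\leq p_3$, the condition on the coframe says
that $c^1_{23}$ vanishes near points where $p_1\leq0$. This is the condition in
Ringstr\"om's notion of data on a big bang singularity \cite{RinD}. The estimates
of \cite[Section 1.2]{FG} show that the Einstein-scalar field and vacuum
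developments of such data satisfy Proposition \ref{examples} at every point. These
solutions have no symmetries in general and extend those of \cite{FL}. For their
relation to stable big bang formation see \cite{FGR}.

(ii) The Schwarzschild interior with horizon radius $r_s$ has the required form,
with $t=\frac23r^{3/2}r_s^{-1/2}$, $p=(-\frac13,\frac23,\frac23)$ and a closed
form $\vartheta^1$.
\medskip

{\bf Mixmaster singularities.} Let
$g=-dt^2+\sum_ia_i(t)^2\vartheta^i\otimes\vartheta^i$ be a Ricci flat metric on
$(0,t_0)\times SU(2)$, maximally developed to the past. The $\vartheta^i$ are dual
to left invariant fields with $[E_1,E_2]=E_3$ and cyclically. We call $g$ a {\it
Mixmaster} metric if no two of the functions $a_i$ coincide, which excludes only
Taub-NUT. For small $t$ the expansion $\theta=\sum\dot a_i/a_i$ is positive. Put
\begin{equation}
s=-\ln(a_1a_2a_3)\,,\quad p_i=\frac{\dot a_i}{\theta a_i}\,,\quad
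\kappa=\sum_ip_i^2\,,\quad e_i=\frac{E_i}{\theta a_i}\,,\quad
\nu_1=\frac{a_1}{\theta a_2a_3}\,,
\end{equation}
and cyclically, so that $\sum p_i=1$ and $[e_2,e_3]=\nu_1e_1$. With a prime for
$d/ds$, the vacuum equations take the Wainwright-Hsu form
\begin{equation}\label{WH}
\begin{gathered}
\theta'=\kappa\theta\,,\qquad e_i'=(p_i-\kappa)e_i\,,\qquad
1-\kappa=\tfrac12|\nu|^2-\sum_{i<j}\nu_i\nu_j\,,\\
\nu_1'=(1-\kappa-2p_1)\nu_1\,,\qquad
p_1'=(1-\kappa)p_1+\tfrac12\big[\nu_1^2-(\nu_2-\nu_3)^2\big]\,.
\end{gathered}
\end{equation}
We write $z=(p,\nu)$ and use Ringstr\"om's attractor theorem \cite{RinIX}, see also
\cite{HU}: {\it for a Mixmaster metric, $s\to\infty$ as $t\to0$, one has
$\nu_i\nu_j\to0$ for $i\neq j$, and $z(s)$ has a limit point $(p,0)$ with all
$p_i<1$.} By the constraint in (\ref{WH}), $z(s)$ is bounded and approaches the
compact invariant set
\[
\mathcal{A}=\Big\{\sum p_i=1\,,\;\;\nu_i\geq0\,,\;\;\nu_i\nu_j=0\;(i\neq j)\,,\;\;
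\kappa+\tfrac12|\nu|^2=1\Big\}\,.
\]
Since $\kappa\geq1/3$, the expansion $\theta$ grows at least exponentially in $s$.
\medskip

{\bf Blow-ups.} We refer to the two situations as (K) and (M). In both there are
a time $s\to\infty$, a length scale $\Lambda(s)\to0$, a group $G$ whose elements
label the points of the slices, and a left invariant frame $e_i(s)$:
\begin{align*}
\mbox{(K)}\quad&s=-\ln t\,,&&\Lambda=t\,,&&G=\R^3\,,&&e_i=t^{q_i}\partial/\partial x^i\,,\\
\mbox{(M)}\quad&s=-\ln(a_1a_2a_3)\,,&&\Lambda=1/\theta\,,&&G=SU(2)\,,&&e_i=E_i/(\theta a_i)\,.
\end{align*}
For $s\in\R$ and $x\in\R^3$ let
$\Phi_\tau(s,x)=\big(\tau+s,\,b\exp\sum x^ie_i(\tau)\big)$. In case (K) we take
$b=0$, so that $\Phi_\tau=D_\lambda$ with $\lambda=e^{-\tau}$. In case (M) the base
point $b$ is arbitrary. The {\it blow-up} at time $\tau$ consists of
\begin{equation}
g_\tau=\Lambda(\tau)^{-2}\Phi_\tau^*g\,,\qquad m_\tau=\Lambda(\tau)m\,,\qquad
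\omega^{(n)}_\tau=\Lambda(\tau)^n\,\Phi_\tau^*\omega^{(n)}\,.
\end{equation}
A {\it blow-up sequence} is a sequence $\tau_j\to\infty$. In case (M) we allow
arbitrary base points $b_j$ and require that $z(\tau_j)$ converge. Every sequence
tending to infinity has such a subsequence.

\begin{lemma}\label{geom}
Let $g$ be a Mixmaster metric.
\begin{itemize}
\item[(a)] If $z(\tau_j)\to z\in\mathcal{A}$, then $\Phi_{\tau_j}$ embeds any given
compact set for large $j$, and $g_{\tau_j}$ converges in
$C^\infty_{\rm loc}(\R\times\R^3)$ to a metric $g_z$ depending only on $z$. It is
$g_p$ with $t=e^{-s}$ if $z=(p,0)$, and a vacuum Bianchi II metric otherwise.
\item[(b)] For each $\epsilon>0$ there is $C_\epsilon$ with
$\int_{s_1}^s|\nu|\leq C_\epsilon+\epsilon(s-s_1)$ for all $s\geq s_1\geq s_0$,
where $s_0$ is any fixed initial time.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The exponential map is an embedding on $\sum(x^i/\theta a_i)^2<\pi^2$, and
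$(\theta a_1)^{-2}=\nu_2\nu_3\to0$, and cyclically. In these coordinates the
coframe dual to $e_i(\tau)$ is $(1-e^{-{\rm ad}_x}){\rm ad}_x^{-1}dx$, an entire
function of $x$ and $\nu(\tau)$. By (\ref{WH}), the ratios of $\theta$ and of
$\theta a_i$ at the times $\tau+s$ and $\tau$ are smooth functions of $s$ and
$z(\tau)$. So $g_\tau$ depends continuously on $z(\tau)$. On $\mathcal{A}$ the Lie
algebra is abelian or Heisenberg, and the coframe is nondegenerate on all of $\R^3$.

(b) On an orbit in $\mathcal{A}$ with $\nu_2=\nu_3=0$ we have
$p_1'=\frac12\nu_1^2(1+p_1)$. The conditions $\sum p_i=1$ and $\kappa\leq1$ force
$p_1\in[-\frac13,1]$. Hence $\int_\R|\nu|^2\leq2\ln3<3$ on every orbit in
$\mathcal{A}$. By compactness and continuous dependence on initial data, for each
$T$ we get $\int_s^{s+T}|\nu|^2\leq3$ for all large $s$. Thus
$\int_s^{s+T}|\nu|\leq\sqrt{3T}$. Take $T=3/\epsilon^2$ and use that $\nu$ is bounded.
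\end{proof}

We write $g_*$ for the limit metric in either case. It is globally hyperbolic,
with the level sets of $s$ as Cauchy surfaces.

\section{Decay of rescaled classical solutions}\label{sec3}

The dimensionless field $\psi=\Lambda\phi$ obeys $L\psi=0$, where $L$ is
$\Lambda^3P\Lambda^{-1}$ divided by its coefficient of $\partial_s^2$. Let $X$ be
the normal field of the slices with $Xs=1$, and let $\sfc\psi=(\psi,X\psi)$ denote
Cauchy data. We write $U(s,s_1)$ for the evolution of data from $s_1$ to
$s\geq s_1$, that is, towards the singularity. We show that it decays
exponentially, {\it uniformly in the starting time} $s_1$.

\subsection{Kasner points}

Use the coordinates $s$ and $y^i=t^{-q_i}x^i$. Then $e_i=\partial/\partial y^i$,
the dilations are translations of $s$, and
\[
t^{-2}g_p=-ds^2+\sum_i(dy^i-q_iy^ids)^2\,.
\]
At a Kasner point one has $X=\partial_s+b^i\partial_i$ and
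\begin{equation}\label{LK}
L=X^2-a^{ij}\partial_i\partial_j+cX+c^i\partial_i+c_0\,,\qquad
(b^i,a^{ij},c,c^i,c_0)\to(q_iy^i,\delta^{ij},Q,0,\mu)\,.
\end{equation}
The convergence as $s\to\infty$ holds with all derivatives, uniformly on each
ball $B=\{|y|\leq\rho\}$. To obtain the limit, note that
$t^2P=X^2+(Q-2)X-\Delta_y+\xi R_p$ for $(g_p,m=0)$, and that conjugation with
$t=e^{-s}$ replaces $X$ by $X+1$.

Fix $\rho\geq2/\min q_i$. For $s\geq s_0$, with $s_0$ large, the outer normal of
$\partial B$ satisfies
\begin{equation}\label{outflow}
b^in_i>(a^{ij}n_in_j)^{1/2}\,.
\end{equation}
So the boundary of the tube $[s_0,\infty)\times B$ is spacelike, and signals can
only leave through it as $s$ increases. The Cauchy problem in the tube needs no
boundary condition, and $U$ acts on $\cH^k=H^{k+1}(B)\oplus H^k(B)$. Let
$\gamma_\pm$ be the roots of $\gamma^2-Q\gamma+\mu$. Since $Q>0$, the number
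$\gamma_*=\min\Re\gamma_\pm$ is positive exactly when $\mu>0$.

\begin{lemma}\label{lemK}
In case (K) let $\mu>0$ and $0<\gamma<\gamma_*$. For all large $k$,
\[
\|U(s,s_1)\|_{\cH^k\to\cH^k}\leq Ce^{-\gamma(s-s_1)}\,,\qquad s\geq s_1\geq s_0\,.
\]
\end{lemma}

\begin{proof}
Take a smooth real solution with data $\sfu=(\psi,\pi)$, and let $\|\sfu\|$ be its
$\cH^k$ norm. We write $\varepsilon$ for functions of $s$, independent of the
solution, that tend to zero. High derivatives will be controlled by an energy,
and low ones by their values at $y=0$.

{\it High derivatives.} Let $\psi_\beta=\partial^\beta\psi$ and
$\pi_\beta=\partial^\beta\pi$ for $|\beta|\leq k$. Commuting $\partial^\beta$
through $q_iy^i\partial_i$ produces $q\cdot\beta$, so
\begin{equation}\label{comm}
\begin{aligned}
(X+q\cdot\beta)\psi_\beta&=\pi_\beta+f_1\,,\\
(X+q\cdot\beta)\pi_\beta&=\partial_i(a^{ij}\partial_j\psi_\beta)-Q\pi_\beta-\mu\psi_\beta+f_2\,,
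\end{aligned}
\end{equation}
with $\|f_1\|_{H^1}+\|f_2\|_{L^2}\leq\varepsilon\|\sfu\|$. Put
$e_\beta=\pi_\beta^2+a^{ij}\partial_i\psi_\beta\partial_j\psi_\beta+\psi_\beta^2$
and $E_\beta=\int_Be_\beta\,dy$. Computing $Xe_\beta$ from (\ref{comm}) and
integrating over $B$ gives
\[
E_\beta'\leq(C_0-2q\cdot\beta)E_\beta+\varepsilon\|\sfu\|^2
+\int_{\partial B}\big(2\pi_\beta a^{ij}n_i\partial_j\psi_\beta-b^in_i\,e_\beta\big)\,,
\]
where $C_0$ depends only on $Q$ and $\mu$. The boundary term is nonpositive by
(\ref{outflow}). Choose $k_0$ with $2k_0\min q_i\geq C_0+2\gamma_*+1$ and let
$k\geq k_0+2$. Then $E=\sum_{k_0\leq|\beta|\leq k}E_\beta$ satisfies
\begin{equation}\label{high}
E'\leq-(2\gamma_*+1)E+\varepsilon\|\sfu\|^2\,.
\end{equation}

{\it Low derivatives.} Let $J$ collect the values
$J_\beta=(\psi_\beta,\pi_\beta)|_{y=0}$ for $|\beta|<k_0$. Since
$H^2(B)\subset C(B)$, the derivatives of $\psi$ of orders $k_0$ and $k_0+1$, and
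those of $\pi$ of order $k_0$, are bounded pointwise by $CE^{1/2}$. By Taylor's
formula, $E+|J|^2$ is equivalent to $\|\sfu\|^2$. Differentiating the equation
and evaluating at $y=0$, where $q_iy^i$ vanishes, we find
\[
J_\beta'=-\begin{pmatrix}q\cdot\beta&-1\\ \mu&q\cdot\beta+Q\end{pmatrix}J_\beta
+\begin{pmatrix}0\\ \Delta_y\psi_\beta|_{y=0}\end{pmatrix}+O(\varepsilon\|\sfu\|)\,.
\]
Each term of $\Delta_y\psi_\beta|_{y=0}$ is either a higher component of $J$ or is
$O(E^{1/2})$. Thus $J'=-\mathsf{M}J+O(E^{1/2}+\varepsilon\|\sfu\|)$, with a
constant block triangular matrix $\mathsf{M}$ whose eigenvalues are
$q\cdot\beta+\gamma_\pm$. Choose $\gamma<\gamma_1<\gamma_2<\gamma_*$ and a
Euclidean norm for which $\langle J,\mathsf{M}J\rangle\geq\gamma_2|J|^2$. Then
\begin{equation}\label{low}
(|J|^2)'\leq-2\gamma_1|J|^2+C_1E+\varepsilon\|\sfu\|^2\,.
\end{equation}

By (\ref{high}) and (\ref{low}), $\mathcal{E}=E+|J|^2/C_1$ obeys
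$\mathcal{E}'\leq(-2\gamma_1+\varepsilon)\mathcal{E}$. It is equivalent to
$\|\sfu\|^2$, and Gronwall's inequality gives the claim.
\end{proof}

\subsection{Mixmaster singularities}

Here the exponents do not converge and may come arbitrarily close to $(1,0,0)$,
so the previous argument does not apply. We use instead that bounces occupy a
vanishing fraction of the time. Let $\|\cdot\|$ be the $L^2$ norm for the Haar
{\it probability} measure. For a word $I=(i_1,\ldots,i_l)$ put
$e_I=e_{i_1}(s)\cdots e_{i_l}(s)$, and define the norm of $\cH^k_s$ by
$\sum_{|I|\leq k+1}\|e_I\psi\|^2+\sum_{|I|\leq k}\|e_I\psi'\|^2$.

\begin{lemma}\label{lemM}
In case (M), for all $k$ and $0<\gamma<1$,
\[
\|U(s,s_1)\|_{\cH^k_{s_1}\to\cH^k_s}\leq Ce^{-\gamma(s-s_1)}\,,\qquad s\geq s_1\geq s_0\,.
\]
\end{lemma}

\begin{proof}
The unscaled field obeys
$\phi''=(1-\kappa)\phi'+\sum e_i^2\phi-m^2\theta^{-2}\phi$. For $0<\epsilon<1$ let
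\[
E=\epsilon^2\|\phi\|^2+\sum_{|I|\leq k}\Big(\|e_I\phi'\|^2+\sum_i\|e_ie_I\phi\|^2\Big)\,.
\]
The $e_i$ are skew-adjoint, so the top order terms cancel in $E'$. The constraint
gives $|1-\kappa|\leq C|\nu|$. From $p_i\leq\sqrt\kappa\leq(1+\kappa)/2$ we get
$p_i-\kappa\leq C|\nu|$, which bounds the terms containing $e_i'$ from above.
Finally, $[e_I,\sum e_i^2]$ is a sum of words of length $|I|+1$ with coefficients
$\pm\nu_i$. Therefore
\[
E'\leq\big(C_k|\nu|+\epsilon+C_km^2\theta^{-2}/\epsilon\big)E\,.
\]
The last term in the bracket is integrable. By Lemma \ref{geom}b,
$E(s)\leq Ce^{2\epsilon(s-s_1)}E(s_1)$. The same lemma gives
$\theta(s)/\theta(s_1)=\exp\int_{s_1}^s\kappa\geq C^{-1}e^{(1-\epsilon)(s-s_1)}$.
Since $\psi=\phi/\theta$ and $\psi'=(\phi'-\kappa\phi)/\theta$, the claim follows
with $\gamma=1-2\epsilon$.
\end{proof}

\subsection{Pointwise estimates for kernels}

For a function of several points on the slice $s$, let $|\cdot|_k$ be the supremum
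of its derivatives of order at most $k$ along the $e_i(s)$. The points range over
$B$ in case (K) and over $SU(2)$ in case (M). From now on $\mu>0$ in case (K),
$s_0$ is large, and $\gamma>0$ is as in the two lemmas.

\begin{corollary}\label{kernels}
For all $k$ and $n$ there is $l$ such that the following hold.
\begin{itemize}
\item[(a)] If $\mathsf{v}$ are $C^l$ data in $n$ variables at time $s_0$, then
$|U(s,s_0)^{\otimes n}\mathsf{v}|_k\leq Ce^{-n\gamma(s-s_0)}$.
\item[(b)] Let $\sfr$ be data in two variables at time $s_1\geq s_0$. In case (M)
assume that $\sfr(bx,bx')=\sfr(x,x')$ for all $b\in G$, and that $\sfr$ vanishes
unless $x^{-1}x'=\exp\sum\zeta^ie_i(s_1)$ with $|\zeta|\leq1$. Then
\[
|U(s,s_1)^{\otimes2}\sfr|_k\leq Ce^{-2\gamma(s-s_1)}|\sfr|_l\,,
\]
with $C$ independent of $s$ and $s_1$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (K), consider the evaluation at a point of a derivative of
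$U(s,s_1)\sfu$. By Lemma \ref{lemK} and Sobolev embedding it is a linear
functional of norm at most $Ce^{-\gamma(s-s_1)}$ on a fixed space $\cH^{k'}$.
Tensor products of such functionals are bounded on the Hilbert tensor product,
which contains $C^l$ for large $l$. This gives (a) and (b).

In case (M), the right invariant vector fields commute with $L$ and with the
$e_i$, and two derivatives along them in $L^2$ control the supremum. So for the
fixed starting time $s_0$ Lemma \ref{lemM} gives the same bound on point
evaluations, and (a) follows as before.

For (b) this would lose uniformity in $s_1$, and we use homogeneity instead. Work
in the chart $x=\exp\sum y^ie_i(s_1)$. By the proof of Lemma \ref{geom}a, on any
fixed ball and for large $s_1$ the frames $e_i(s_1)$ and $\partial/\partial y^i$
are uniformly comparable with all derivatives. The Haar density there is a
constant times a function bounded above and below. Let $\eta\geq0$ be a fixed
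bump function of $y$ and let $v=\int\eta\,dx$ be its Haar integral. The kernel
$\eta(x)\sfr(x,x')$ is supported in a fixed product of balls. Expanding it in a
Fourier series on a cube and multiplying by cutoffs, we obtain for large $l$
\[
\eta(x)\sfr(x,x')=\sum_af_a(x)\otimes\tilde f_a(x')\,,\qquad
\sum_a\|f_a\|_{\cH^k_{s_1}}\|\tilde f_a\|_{\cH^k_{s_1}}\leq Cv\,|\sfr|_l\,.
\]
The factor $v$ arises because each of the two norms carries the square root of the
Haar density. By invariance, $\sfr(x,x')=v^{-1}\int\eta(bx)\sfr(bx,bx')\,db$. Since
$U=U(s,s_1)$ commutes with left translations,
\[
(U^{\otimes2}\sfr)(x,x')=\frac1v\sum_a\int(Uf_a)(bx)\otimes(U\tilde f_a)(bx')\,db\,.
\]
Left invariant derivatives pass under the integral. The Cauchy-Schwarz inequality
in $b$ and Lemma \ref{lemM} now give (b).
\end{proof}

\section{Convergence of Hadamard states at the singularity}\label{sec4}

The classical estimates cannot be applied to $W$ itself, which is singular. We
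apply them to the remainder left by a parametrix that follows the shrinking scale
$\Lambda(s)$.

\subsection{Evolution of the subtracted two-point function}

\begin{proposition}\label{main}
In case (K) with $\mu>0$, and in case (M), let $\omega$ be any Hadamard state.
Along every blow-up sequence, $\omega_{\tau_j}$ converges in the Hadamard sense to
a quasifree Hadamard state $\omega_*$ of the massless field on $g_*$. For given
$\xi$ the limit depends only on $p$ in case (K), and only on $\lim z(\tau_j)$ in
case (M). The two limits agree if $\lim z(\tau_j)=(p,0)$ with all $p_i<1$.
\end{proposition}

\begin{proof}
Fix $k$ and take $N$ large. In case (K) fix also a tube radius $\rho$, which may be
arbitrarily large. A prime now refers to the second argument of a kernel.

{\it Step 1: subtraction.} Let $\chi_0$ be smooth, equal to $1$ on $[0,1]$ and to
$0$ on $[2,\infty)$. For a small $\delta>0$ put
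\[
\chi(s,x;s',x')=\chi_0(|\zeta|/\delta)\,,\qquad x'=x\exp\sum\zeta^ie_i(s)\,,
\]
extended by zero outside the exponential chart. Consider the strip
$\mathcal{S}=\{|s-s'|<\delta_1\}$, restricted to a neighborhood of the tube in
case (K). The blow-ups form a precompact family and $s$ is monotone on causal
curves. Hence $\delta$, $\delta_1$ and $s_0$ can be chosen so that, for
$s\geq s_0$, the following hold on $\mathcal{S}$. Each pair in the support of
$\chi$ lies in a set $O$ as in (H1), and pairs with $|\zeta|\geq\delta/2$ are
causally unrelated. Define
\begin{equation}\label{sub}
h=\Lambda\Lambda'\,\chi\,H_N^{\ell}\big|_{\ell^2=\Lambda\Lambda'}\,,\qquad
w=\Lambda\Lambda'\,W-h\,.
\end{equation}
The variable scale changes the parametrix by a smooth function. So $w$ is $C^N$ on
$\mathcal{S}$ by (H1), and
\begin{equation}\label{Lw}
Lw=-F\,,\qquad L'w=-F'\,,\qquad\mbox{where}\quad F=Lh\,,\;\;F'=L'h\,.
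\end{equation}
The sources do not depend on the state. They consist of the terms $PH_N$ from
(H2), of derivatives of the smooth function $V_N\ln(\Lambda\Lambda')$, and of terms
with derivatives of $\chi$. The last involve $H_N$ only at spacelike pairs.

The construction is scale covariant. Indeed,
$\Lambda(\tau)^2\Phi_\tau^*H_N^\ell[g,m]=H_N^{\ell/\Lambda(\tau)}[g_\tau,m_\tau]$.
Therefore $\Phi_\tau^*h$ is given by (\ref{sub}) for the metric $g_\tau$, the mass
$m_\tau$ and the scale function $\Lambda(\tau+\cdot)/\Lambda(\tau)$. Along a
blow-up sequence these converge, and so do the frames. By (H4), the pulled back
kernels $h_j$ converge as distributions, and $F_j,F_j'$ converge in
$C^{N-1}_{\rm loc}$. The limits $h_*,F_*,F_*'$ are those built from $g_*$.

{\it Step 2: Duhamel's formula.} Put $\iota f=(0,f)$. There is a spatial operator
$\mathsf{A}(s)$, the generator of $U$, with
$\partial_s\sfc\psi=\mathsf{A}\,\sfc\psi+\iota L\psi$ for every function $\psi$.
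Define the equal time quantities
\[
\sfw(s)=(\sfc\otimes\sfc)w\big|_{s'=s}\,,\qquad
\sfr(s)=-\big[(\iota\otimes\sfc)F+(\sfc\otimes\iota)F'\big]_{s'=s}\,.
\]
Both are $C^{N-2}$. By (\ref{Lw}),
$\partial_s\sfw=(\mathsf{A}\otimes1+1\otimes\mathsf{A})\sfw+\sfr$. Differentiating
$U(s,s_1)^{\otimes2}\sfw(s_1)$ with respect to $s_1$ gives
\begin{equation}\label{duhamel}
\sfw(s)=U(s,s_0)^{\otimes2}\sfw(s_0)+\int_{s_0}^sU(s,s_1)^{\otimes2}\sfr(s_1)\,ds_1\,.
\end{equation}
Only the first term depends on the state. In case (M) the source is left invariant
and has the support required in Corollary \ref{kernels}b. In both cases
$|\sfr(s_1)|_{N-2}$ is bounded, since otherwise it would diverge along a blow-up
sequence, contrary to Step 1. Corollary \ref{kernels} therefore gives, for
$0\leq T\leq s-s_0$,
\begin{equation}\label{memory}
\Big|\sfw(s)-\int_{s-T}^sU(s,s_1)^{\otimes2}\sfr(s_1)\,ds_1\Big|_k
\leq C_\omega e^{-2\gamma(s-s_0)}+Ce^{-2\gamma T}\,.
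\end{equation}

{\it Step 3: convergence of the data.} Pull (\ref{memory}) back by
$\Phi_{\tau_j}$. For fixed $T$, on a compact set, the integral involves the metric
and the source only in a fixed compact set, by finite propagation speed. Solutions
of the Cauchy problem depend continuously on the coefficients and the data. Hence
the integral converges in $C^k_{\rm loc}$, locally uniformly in $s$, to
\[
\sfw_T(s)=\int_{s-T}^sU_*(s,s_1)^{\otimes2}\sfr_*(s_1)\,ds_1\,.
\]
It follows that $\limsup_j\|\sfw_j-\sfw_T\|_{C^k}\leq Ce^{-2\gamma T}$ on each
compact set, with $C$ independent of $T$. So the $\sfw_T$ form a Cauchy family, and
\begin{equation}\label{wstar}
\sfw_j(s)\;\longrightarrow\;\sfw_*(s)=\int_{-\infty}^sU_*(s,s_1)^{\otimes2}\sfr_*(s_1)\,ds_1\,.
\end{equation}

{\it Step 4: convergence of the two-point function.} For fixed $s$, the function
$(\sfc\otimes1)w_j$ solves in its second variable a Cauchy problem with data
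$\sfw_j(s)$ at $s'=s$ and source $-(\sfc\otimes1)F_j'$. By continuous dependence it
converges on the strip, with a fixed loss of derivatives. Higher time derivatives
are determined by (\ref{Lw}). As $k$ is arbitrary, $w_j$ converges on
$\mathcal{S}$ in any prescribed $C^k_{\rm loc}$ once $N$ is large. Near the
diagonal $\chi=1$, and the term $V_N\ln(\Lambda\Lambda')$ converges smoothly. This
is the convergence of remainders required in Definition \ref{defconv}.

Since $h_j$ converges as a distribution, $W_j$ converges on $\mathcal{S}$. To leave
the strip, fix a step function $\vartheta(s)$ whose derivative is supported in an
interval shorter than $\delta_1$. Let $E_j$ be the causal propagator, with the sign
for which $f-P_j(\vartheta E_jf)$ is $P_j$ of a test function. Then $f$ may be
replaced in $W_j$ by $P_j(\vartheta E_jf)$. These test functions are supported in
the thin slab and converge with $j$. Hence $W_j\to W_*$ as distributions
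everywhere. The field equation, the commutator and positivity pass to the limit,
and $W_*$ is Hadamard by (H1).

The limit is determined by $h_*$, $F_*$, $F_*'$ and (\ref{wstar}). These involve
only the limit metric, scale function and frame, and the cutoff. When two
sequences are compared, the same cutoff can be used for both. This proves the
independence statements. For $z=(p,0)$ the limit scale function and frame are $t$
and $t^{q_i}\partial/\partial x^i$, exactly as in case (K).

{\it Step 5: the other $n$-point functions.} For $n\neq2$ the truncated functions
are smooth solutions in each variable, by (H3). By Corollary \ref{kernels}a their
rescaled data tend to zero in every $|\cdot|_k$, so their blow-ups tend to zero
locally uniformly. Every $n$-point function is a sum of tensor products of
truncated ones. Hence all of them converge to those of the quasifree state with
two-point function $W_*$.
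\end{proof}

\subsection{The Kasner vacuum}

On $g_p$, with $m=0$, the spatial Fourier modes obey
\begin{equation}\label{mode}
\ddot T_k+\frac{3-Q}t\,\dot T_k+\Big(\Omega_k^2+\frac{\xi R_p}{t^2}\Big)T_k=0\,,
\qquad\Omega_k(t)^2=\sum_ik_i^2t^{-2p_i}\,.
\end{equation}
Let $k\neq0$. For $t\geq1$ one has $t\Omega_k\geq|k|t^{\min q_i}$, and the
derivatives $(t\partial_t)^a\ln\Omega_k$, $a\geq1$, are bounded. The
Liouville-Green theorem \cite[Chapter 6]{Olv} provides a solution, unique up to a
constant phase, with
\begin{equation}\label{LG}
T_k=\frac{e^{-i\int^t\Omega_k}}{\sqrt{2t^{3-Q}\Omega_k}}\,(1+\epsilon_1)\,,\qquad
\dot T_k=-i\Omega_kT_k\,(1+\epsilon_2)\,,
\end{equation}
where $\epsilon_{1,2}=O(|k|^{-1}t^{-\min q_i})$ for $t\geq1$, as soon as
$|k|t^{\min q_i}$ is large. By uniqueness,
$\lambda^{1-Q/2}T_{\lambda^{-q}k}(\lambda t)=T_k(t)$ up to a phase, where
$(\lambda^{-q}k)_i=\lambda^{-q_i}k_i$.

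\begin{theorem}\label{thK}
Let all $p_i<1$ and let $\mu$ be as in (\ref{mu}).
\begin{itemize}
\item[(a)] If $\mu>0$ there is a quasifree Hadamard state $\omega_p$ of the
massless field on $g_p$ with the following property. For every spacetime with a
Kasner point with exponents $p$, every mass $m$ and every Hadamard state $\omega$,
the blow-ups $\lambda^nD_\lambda^*\omega^{(n)}$ converge to $\omega_p$ in the
Hadamard sense as $\lambda\to0$.
\item[(b)] This {\rm Kasner vacuum} is the only dilation invariant Hadamard state
on $g_p$. Its two-point function is
\begin{equation}\label{Wp}
W_p(t,x;t',x')=\int\frac{d^3k}{(2\pi)^3}\,T_k(t)\,T_k(t')^*\,e^{ik(x-x')}\,.
\end{equation}
\item[(c)] If $\mu\leq0$, the blow-ups of the Hadamard states of the massless field
on $g_p$ have no common limit.
\end{itemize}
\end{theorem}

\begin{proof}
(a) This is Proposition \ref{main}.

(b) Apply (a) to $g_p$ itself, which has Hadamard states \cite{FNW}. The limit of a
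dilation orbit is invariant, and an invariant state is its own limit. This gives
the first assertion.

For (\ref{Wp}), interpolate the metric and the potential in a translation invariant
way between those of (\ref{mode}) for $t\leq1$ and the Minkowski operator of mass
one for $t\geq2$. The Minkowski vacuum evolves into a Hadamard state on $t<1$
\cite{FNW}. Its two-point function has the form (\ref{Wp}) with modes
$\alpha_kT_k+\beta_kT_k^*$, where $|\alpha_k|^2-|\beta_k|^2=1$. The
Liouville-Green estimate on $[1,2]$, compared with (\ref{LG}) at $t=1$, gives
$\beta_k=O(|k|^{-1})$. Up to phases, a blow-up replaces $\alpha_k,\beta_k$ by their
values at $\lambda^{-q}k$. So the integrands of the blown-up two-point functions
$W_\lambda$ converge to that of (\ref{Wp}), locally uniformly in $k\neq0$.

Let $f$ be a test function and $f_a$ its spatial translate. Then
$a\mapsto W_\lambda(f^*,f_a)$ is the Fourier transform of a finite positive
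measure. By (a) these functions converge pointwise to the continuous function
$W_p(f^*,f_a)$. By L\'evy's continuity theorem the measures converge weakly. The
limit measure thus has the density prescribed by (\ref{Wp}) on $k\neq0$, plus
possibly an atom at $k=0$. In particular the integral (\ref{Wp}) converges, and by
polarization it differs from $W_p$ by a bisolution $d(t,t')$ independent of $x,x'$.
Both terms are dilation invariant, so $d(t,t')=\lambda^2d(\lambda t,\lambda t')$.
For a spatially constant solution, $t\phi$ is a combination of $t^{\gamma_\pm}$,
with a logarithm if the roots coincide. It tends to zero with $t$, and
$\lambda\to0$ gives $d=0$.

(c) There is now a real root $\gamma_-\leq0$, and $\phi_0=t^{\gamma_--1}$ is a real
solution. Shifting the field by $\phi_0$ maps Hadamard states to Hadamard states.
It changes the blown-up one-point function by $\lambda^{\gamma_-}\phi_0$, which
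does not tend to zero.
\end{proof}

\noindent{\bf Remarks.}

(i) For $p=0$ the theorem reduces to the Minkowski scaling limit at a regular
point \cite{FH}. For equal exponents and $\xi=0$, the condition $\mu>0$ reads
$p_i<2/3$. This is the range in which the Hankel modes are infrared finite
\cite{FP}.

(ii) For $p_i=1/3$ and $\xi=0$ one has
$T_k=\sqrt{3\pi/8}\,H_0^{(2)}(\frac32|k|t^{2/3})$. These are the modes postulated
in \cite{CPKL} for the kinetic era. Theorem \ref{thK} shows that all Hadamard
states approach them on the horizon scale, also on inhomogeneous backgrounds. The
comoving momenta concerned tend to infinity as $t\to0$, so the power spectrum at
fixed momentum remains state dependent.

(iii) For $m=\xi=0$ the SLE on $g_p$ are Hadamard and are uniquely determined by
their window function $f$ \cite{BN20,BN23}. A blow-up multiplies the averaged
energy by a constant and replaces $f(t)$ by $f(\lambda t)$. Hence for $Q>1$ the
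Kasner vacuum is the limit of the SLE with windows $f(\lambda t)$ as
$\lambda\to0$, for every $f$.

\subsection{Oscillatory singularities}

\begin{theorem}\label{thM}
Let $g$ be a Mixmaster metric, let $m$ and $\xi$ be arbitrary, and let $\omega$ be
any Hadamard state, homogeneous or not. If $\tau_j\to\infty$ and $z(\tau_j)\to z$,
the blow-ups of $\omega$ about arbitrary base points converge in the Hadamard sense
to a quasifree Hadamard state $\omega_z$ on $g_z$. This state depends only on $z$.
If $z=(p,0)$ with all $p_i<1$, it is the Kasner vacuum $\omega_p$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{main}. The limit does not depend on $\xi$, because $R=0$.
For vacuum Kasner exponents $\mu=1$, so Theorem \ref{thK} identifies it.
\end{proof}

Thus the field relaxes to the vacuum of each Kasner epoch, and during a bounce it
follows a universal state on the corresponding Bianchi II spacetime. The memory of
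earlier times is bounded by (\ref{memory}), with any $\gamma<1$.

\section{The stress tensor at the singularity}\label{sec5}

We recall the point splitting formulas from \cite{DF}. Let $\mathcal{T}_{\mu\nu}$ be
the second order bidifferential operator obtained by splitting the classical stress
tensor, which is affine in $\xi$. Brackets denote coincidence limits. For large $N$,
\begin{equation}\label{Tdef}
\langle\phi^2\rangle_\ell=[W-H_N^\ell]\,,\qquad
\langle T_{\mu\nu}\rangle_\ell=\big[\mathcal{T}_{\mu\nu}(W-H_N^\ell)\big]
+\frac{[v_1]}{4\pi^2}\,g_{\mu\nu}\,,
\end{equation}
and
\begin{equation}\label{trace}
\langle T^\mu{}_\mu\rangle_\ell=\Big(3\big(\xi-\tfrac16\big)\Box-m^2\Big)\langle\phi^2\rangle_\ell
+\frac{[v_1]}{4\pi^2}\,,\qquad[v_0]=\tfrac12\Big(m^2+\big(\xi-\tfrac16\big)R\Big)\,.
\end{equation}
If $R_{\mu\nu}=0$ and $m=0$, then
$[v_1]=R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}/720$. Other
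renormalization prescriptions add a constant linear combination $\Theta_{\mu\nu}$
of $m^4g_{\mu\nu}$, $m^2G_{\mu\nu}$ and the variations of $\int R^2$ and
$\int R_{\alpha\beta}R^{\alpha\beta}$. A change of scale gives
\begin{equation}\label{scale}
\langle\phi^2\rangle_\ell=\langle\phi^2\rangle_\lambda+\frac{[v_0]}{4\pi^2}\ln\frac\ell\lambda\,,\qquad
\langle T_{\mu\nu}\rangle_\ell=\langle T_{\mu\nu}\rangle_\lambda+A_{\mu\nu}\ln\frac\ell\lambda\,,
\end{equation}
where $A_{\mu\nu}=[\mathcal{T}_{\mu\nu}V_N]/4\pi^2$ is a combination of the same
type. In particular it is a multiple of $m^4g_{\mu\nu}$ if $R_{\mu\nu}=0$.

Below, $\ell$ is fixed. Indices $a,b$ refer to the frame
$(\partial_t,t^{-p_i}\partial_i)$ along $x=0$ in case (K), and to
$(\partial_t,E_i/a_i)$ in case (M). Let $B_{ab}(p,\xi)$ be the value of
$\langle T_{ab}\rangle_1$ in the state $\omega_p$ at $t=1$. Let $B_{ab}(z,\xi)$ be
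its value in $\omega_z$ at the origin.

\begin{theorem}\label{thT}
In every Hadamard state the following hold.
\begin{itemize}
\item[(a)] At a Kasner point with $\mu>0$,
\begin{equation}\label{Tasym}
\langle T_{ab}\rangle_\ell=A_{ab}\ln\frac\ell t+\frac{B_{ab}(p,\xi)+o(1)}{t^4}\,,
\end{equation}
and $t^4A_{ab}$ converges to its value for $(g_p,m=0)$. In particular
\begin{equation}\label{Tlog}
\lim_{t\to0}\frac{t^4\langle T^\mu{}_\mu\rangle_\ell}{\ln(1/t)}
=-\frac{3}{4\pi^2}\Big(\xi-\frac16\Big)^2QR_p\,.
\end{equation}
\item[(b)] At a Kasner point of a Ricci flat spacetime with $p\neq0$,
$t^4\langle T_{ab}\rangle_\ell\to B_{ab}(p,\xi)$. The limit is independent of the
mass and of the renormalization prescription. For given $p$ it vanishes for at most
one value of $\xi$.
\item[(c)] On a Mixmaster spacetime, $\theta^{-4}\langle T_{ab}\rangle_\ell$ is
bounded as $t\to0$, uniformly on $SU(2)$. It converges uniformly to $B_{ab}(z,\xi)$
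along every sequence with $z(\tau_j)\to z$. For all $\xi$, with at most one
exception, it does not tend to zero.
\end{itemize}
\end{theorem}

\begin{proof}
By scale covariance, the frame components of $\langle T\rangle_1$ for the blow-up at
time $\tau$, evaluated at the origin, equal
$\Lambda(\tau)^4\langle T_{ab}\rangle_{\Lambda(\tau)}$. By (\ref{Tdef}), convergence
in the Hadamard sense implies that they converge to $B_{ab}$. Together with
(\ref{scale}) this gives (\ref{Tasym}). The tensor $A$ is a polynomial of dimension
four in $m$ and the curvature and its derivatives, so $t^4A_{ab}$ converges.
Comparing the coefficients of $\ln\ell$ in (\ref{trace}) yields
\[
A^\mu{}_\mu=\frac1{4\pi^2}\Big(3\big(\xi-\tfrac16\big)\Box-m^2\Big)[v_0]\,.
\]
On $g_p$ one has $\Box t^{-2}=-2Qt^{-4}$, and (\ref{Tlog}) follows.

In the Ricci flat case $A$ and $\Theta$ are bounded and do not contribute to the
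limits. The exponents in (b) obey $\sum p_i=\sum p_i^2=1$, so $\mu=1$. Since all
$p_i<1$, they also obey $p_1p_2p_3<0$. Neither $\omega_p$ nor the parametrix depends
on $\xi$, so $B$ is affine in $\xi$. The Kretschmann scalar of $g_p$ is
$-16p_1p_2p_3/t^4$, and (\ref{trace}) gives
\[
B^a{}_a\big(p,\tfrac16\big)=-\frac{p_1p_2p_3}{180\pi^2}\neq0\,.
\]
An affine function that is not identically zero has at most one zero. This proves (b).

In (c), convergence along blow-up sequences with arbitrary base points gives
uniform convergence. It also gives boundedness, because every sequence
$\tau_j\to\infty$ contains a blow-up sequence. By the attractor theorem some limit
point is $(p,0)$ with all $p_i<1$, and there (b) applies to the limit $B_{ab}(p,\xi)$.
\end{proof}

For $\xi=0$ and $\sum p_i=1$ one has $Q=2$ and $R_p=\sum p_i^2-1$. If
$\sum p_i^2<1$, then (\ref{Tlog}) is the formula (\ref{intro}).

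\begin{corollary}\label{nogo}
Let $\xi\neq1/6$, and let a metric $g$ and a Hadamard state solve
\[
G_{\mu\nu}+\Lambda_cg_{\mu\nu}=8\pi G_N\big(\langle T_{\mu\nu}\rangle_\ell
+\Theta_{\mu\nu}+T^{\rm cl}_{\mu\nu}\big)
\]
for some values of $\Lambda_c$, $G_N\neq0$ and the renormalization constants. Then
$g$ has no Kasner point with $\mu>0$ and $R_p\neq0$ at which the trace of the
classical source $T^{\rm cl}$ is $O(t^{-4})$. For $\xi=0$ this excludes all
exponents with $\sum p_i=1$ and $\sum p_i^2<1$.
\end{corollary}

\begin{proof}
At a Kasner point the left hand side is $O(t^{-2})$ and $\Theta$ is $O(t^{-4})$.
Divide the trace of the equation by $t^{-4}\ln(1/t)$ and let $t\to0$. Only the
nonzero limit (\ref{Tlog}) survives.
\end{proof}

\noindent{\bf Remarks.}

(i) Inside a Schwarzschild black hole, Theorem \ref{thT}b gives
\[
\langle T_{ab}\rangle=\frac{81\,r_s^2}{16\,r^6}\Big(B_{ab}\big((-\tfrac13,\tfrac23,\tfrac23),\xi\big)+o(1)\Big)
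\]
for every mass, every coupling and every state that is Hadamard in the interior.
This proves the existence of the limit computed numerically for $m=\xi=0$ in
\cite{JJ}. The same coefficient appears at every vacuum Kasner point with these
exponents.

(ii) For a minimally coupled field and $a(t)=t^{\bar p}$ with $0<\bar p<2/3$, one
has $R_p=6\bar p(2\bar p-1)$. The only such power law not excluded by
Corollary \ref{nogo} is the radiation value $\bar p=1/2$.

\section{Conclusions}

At a Kasner point with $\mu>0$ no selection principle is needed on the horizon
scale. The Hadamard condition, imposed near any one Cauchy surface, already fixes
the state there, and the SLE share this limit with all other Hadamard states. In
the Mixmaster universe the field follows the sequence of Kasner vacua, and its
stress tensor stays of order $\theta^4$ through infinitely many bounces.

Three questions remain open. First, oscillatory singularities have been treated
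only for the homogeneous Bianchi IX metrics, although the states are arbitrary.
Without symmetry one would need precompactness of the blow-ups and an estimate like
Corollary \ref{kernels}. Second, for vacuum exponents our argument does not rule out
one exceptional coupling at which $B_{ab}$ vanishes. Third, Corollary \ref{nogo}
shows that a kinetic energy dominated big bang does not survive semiclassical
backreaction, but not what replaces it. The coefficients in (\ref{Tasym}) are
computable from the single equation (\ref{mode}) and are the natural input for that
problem.

\end{document}
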